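\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\pa}{\partial}
\newcommand{\g}{{\bf g}}
\newcommand{\C}{{\bf C}}
\newcommand{\G}{{\bf G}}
\newcommand{\K}{{\bf K}}
\newcommand{\Rm}{{\bf R}}
\newcommand{\qed}{\hspace*{\fill}Q.E.D.}

\title{\Large A Short Proof of the Mo--Shen Theorem on\\
Finsler Manifolds of Negative Scalar Flag Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof that a compact Finsler manifold of dimension $n\geq 3$ with negative scalar flag curvature is a Randers space. The proof consists of one Lie bracket computation, the second derivative test, and elementary calculus in a single tangent space. It also covers the version of the theorem for complete manifolds.
\end{abstract}

\section{Introduction}

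The flag curvature of a Finsler metric $F$ depends on a tangent plane and on a direction $y$ in that plane. When it depends on $y$ alone, $F$ is said to be {\it of scalar curvature}. In dimension $n\geq 3$, the only Riemannian examples are the metrics of constant curvature, but there are many non-Riemannian ones. Among them are certain {\it Randers metrics} $F=\alpha+\beta$, where $\alpha$ is the norm of a Riemannian metric and $\beta$ is a $1$-form with $\|\beta\|_\alpha<1$. Feng \cite{Fe} has recently found a local normal form for the Randers examples. Mo and Shen showed that in the compact, negatively curved case every example is of Randers type.

\begin{thm}\label{main}{\rm (\cite{MS})}
On a compact manifold of dimension $n\geq 3$, every Finsler metric of scalar curvature with negative flag curvature is a Randers metric.
\end{thm}

The proof in \cite{MS} has three parts. First, an identity relating the Landsberg curvature to the curvature tensor of the Berwald connection is quoted and combined with its trace. This gives a second order equation for the Matsumoto torsion along geodesics. Next, a comparison argument forces this torsion to vanish. Finally, the Matsumoto--H\={o}j\={o} theorem \cite{Ma}\cite{MH} is invoked to identify the metric. The later treatments known to us obtain the curvature identity by the same kind of tensor calculus; see \cite{CS} and \cite[Section 10]{LS}. Mo and Huang \cite{MoH} showed that the Matsumoto--H\={o}j\={o} theorem follows from the Pick--Berwald theorem of affine differential geometry \cite{NS}.

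In this paper we prove Theorem \ref{main} without the Chern or Berwald connection, their Bianchi and Ricci identities, or the Landsberg curvature. We assume neither the Matsumoto--H\={o}j\={o} theorem nor the Pick--Berwald theorem. Only the definitions and basic symmetries recalled in Section 2 are needed. We work with the single function
\begin{equation}\label{m}
m(y,u,v):=\C_y(u,u,u)-3\,\C_y(u,v,v),
\end{equation}
where $\C$ is the Cartan torsion and $y,u,v$ are $\g_y$-orthonormal. Bracketing the vertical and horizontal lifts of a parallel field gives $m''+\K m=0$ along geodesics. Thus $m$ has no positive maximum when $\K<0$, and so it vanishes. A direct calculation then shows that $F(\det g)^{-1/(n+1)}$ is a Euclidean norm on each tangent space, and that a multiple of it differs from $F$ by a linear form.

The strategy of studying the Cartan torsion through a differential equation along geodesics is that of Akbar-Zadeh \cite{AZ} and Mo--Shen. Our equation (\ref{ode}) is equivalent to one in \cite{MS}; only its derivation is different. The calculus of brackets with the spray is standard, and it was used for rigidity problems by Foulon \cite{Fo1}\cite{Fo2}; see also \cite{DV}. Lemma \ref{randers} is a form of the Matsumoto--H\={o}j\={o} theorem. We prove it by carrying out, directly on $F$, the Codazzi and Schur type steps that underlie the classical proof of the Pick--Berwald theorem. The factor $(\det g)^{-1/(n+1)}$ is Blaschke's normalization of the indicatrix, as in \cite{MoH}.

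\section{Preliminaries}

Let $(M,F)$ be a Finsler manifold of dimension $n\geq 3$, with $F$ smooth and strongly convex on $TM\setminus\{0\}$. Subscripts $u,v,w\in T_xM$ on a scalar function denote directional derivatives in the variable $y\in T_xM\setminus\{0\}$. The fundamental form, the Cartan torsion and the mean Cartan torsion are
\[
\g_y(u,v)=\tfrac12(F^2)_{uv},\qquad
\C_y(u,v,w)=\tfrac14(F^2)_{uvw},
\]
\[
{\bf I}_y(u)={\rm tr}_{\g_y}\C_y(u,\cdot,\cdot)=\tfrac12(\log\det g)_u ,
\]
where $\det g$ is computed in any fixed basis. Orthogonality always refers to $\g_y$. By homogeneity, $\C_y(y,\cdot,\cdot)=0$, and the form $FF_{uv}$ annihilates $y$ and agrees with $\g_y(u,v)$ on $y^\perp$. In particular, $F_{uu}(y)>0$ for $u\notin\mathbb{R}y$.

\begin{lem}\label{randers}
If the function $m$ in {\rm (\ref{m})} vanishes identically, then $F$ is a Randers metric.
\end{lem}
{\it Proof}: We work in one tangent space $T_xM$. Complete an orthonormal pair $y,u$ to an orthonormal basis. Each of the $n-2$ new vectors $v$ satisfies $\C_y(u,v,v)=\frac13\C_y(u,u,u)$, so ${\bf I}_y(u)=\frac{n+1}{3}\C_y(u,u,u)$. Hence
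\[
(n+1)\,\C_y(u,u,u)=3\,{\bf I}_y(u)\,FF_{uu}.
\]
This holds for all $y\neq0$ and all $u$, because the two sides have the same homogeneity and do not change when a multiple of $y$ is added to $u$. Put
\[
\phi:=F\,(\det g)^{-1/(n+1)}>0 .
\]
Since $2\,\C_y(u,u,u)=FF_{uuu}+3F_uF_{uu}$ and $\phi_u/\phi=F_u/F-\frac{2}{n+1}{\bf I}_y(u)$, the preceding identity becomes
\begin{equation}\label{key}
\phi F_{uuu}+3\phi_uF_{uu}=0 .
\end{equation}
Polarizing in $u$ gives
\begin{equation}\label{pol}
\phi F_{uuv}+\phi_vF_{uu}+2\phi_uF_{uv}=0 .
\end{equation}
Differentiate (\ref{key}) in the direction $v$ and (\ref{pol}) in the direction $u$, and subtract. All third and fourth derivatives of $F$ cancel, leaving
\[
\phi_{uv}F_{uu}=\phi_{uu}F_{uv}.
\]
For fixed $y$, this says that $u\mapsto\phi_{uu}/F_{uu}$ has zero differential on the connected set $T_xM\setminus\mathbb{R}y$. Therefore $\phi_{uv}=\lambda F_{uv}$ for a smooth function $\lambda(y)$.

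Computing $\phi_{uuv}$ in two ways gives $\lambda_vF_{uu}=\lambda_uF_{uv}$. Given $y$ and $v$, we can choose $u\notin\mathbb{R}y$ with $F_{uv}(y)=0$, since $n\geq3$. So $\lambda_v=0$, and $\lambda$ is constant. Now $\phi-\lambda F$ is positively homogeneous of degree one with zero Hessian, so it is linear. Adding its values at $y$ and $-y$ shows that $\lambda>0$. Thus $F=\alpha+\beta$, with $\alpha:=\phi/\lambda$ and $\beta$ linear. By (\ref{key}),
\[
\tfrac12(\alpha^2)_{uuu}=\alpha\,\alpha_{uuu}+3\alpha_u\alpha_{uu}
=\alpha F_{uuu}+3\alpha_uF_{uu}=0 .
\]
Hence $\alpha^2$ is a quadratic form, and it is positive definite because $\phi>0$.

Finally, $\alpha$ and $\beta$ are the even and odd parts of $F$, so they are smooth in $x$. The inequality $\|\beta\|_\alpha<1$ follows from $F>0$.
\qed

\bigskip

We next recall the spray and its curvature; see \cite{CS}\cite{Sh}. The spray
\[
\G=y^i\frac{\pa}{\pa x^i}-2G^i\frac{\pa}{\pa y^i}
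\]
is determined by the Euler--Lagrange equations $\G([F^2]_{y^i})=[F^2]_{x^i}$. Put $N^i_j:=\pa G^i/\pa y^j$. By a {\it field} we mean a smooth map $(x,y)\mapsto u(x,y)\in T_xM$ on an open subset of $TM\setminus\{0\}$. Its covariant derivative along geodesics is
\[
(Du)^i:=\G(u^i)+N^i_ju^j .
\]
Differentiating the Euler--Lagrange equations in $y^j$ and symmetrizing in $i,j$ gives $\G(g_{ij})=g_{kj}N^k_i+g_{ik}N^k_j$. Also $N^i_jy^j=2G^i$ by homogeneity. Thus
\begin{equation}\label{metric}
\G\big(\g_y(u,v)\big)=\g_y(Du,v)+\g_y(u,Dv),\qquad Dy=0 .
\end{equation}
In particular, parallel transport along geodesics preserves orthonormal triples $(y,u,v)$.

The Riemann curvature $\Rm_y$ is the $\g_y$-self-adjoint endomorphism of $T_xM$ given by
\[
R^i_{\ k}=2\frac{\pa G^i}{\pa x^k}-\G(N^i_k)-N^i_jN^j_k .
\]
It satisfies $\Rm_yy=0$. The metric has scalar curvature $\K=\K(x,y)$ exactly when
\[
\Rm_yu=\kappa u\quad\mbox{for all } u\perp y,\qquad\mbox{where }\kappa:=\K F^2 .
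\]

A field $u$ has a vertical lift and a horizontal lift,
\[
u^V:=u^i\frac{\pa}{\pa y^i},\qquad
u^H:=u^i\Big(\frac{\pa}{\pa x^i}-N^j_i\frac{\pa}{\pa y^j}\Big).
\]
Directly from the definitions,
\begin{align}
[\G,u^V]&=-u^i\frac{\pa}{\pa x^i}+\big(\G(u^i)+2N^i_ju^j\big)\frac{\pa}{\pa y^i}
=-u^H+(Du)^V,\label{bv}\\
[\G,u^H]&=(Du)^i\frac{\pa}{\pa x^i}+\big(2u^H(G^i)-\G(N^i_ju^j)\big)\frac{\pa}{\pa y^i}
=(Du)^H+(\Rm_yu)^V.\label{bh}
\end{align}

\begin{lem}\label{jacobi}
Let $F$ be of scalar curvature. Let $\sigma$ be a unit speed geodesic, and let $u(t),v(t)$ be parallel along $\sigma$, with $\dot\sigma,u,v$ orthonormal. Then $m(t):=m(\dot\sigma(t),u(t),v(t))$ satisfies
\[
m''+\K(\sigma,\dot\sigma)\,m=0 .
\]
\end{lem}
{\it Proof}: We first show that, for every parallel $w\perp\dot\sigma$,
\begin{equation}\label{ode}
\Big(\frac{d^2}{dt^2}+\K\Big)\,\C_{\dot\sigma}(w,w,w)=-\g_{\dot\sigma}(w,w)\,\kappa_w .
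\end{equation}
Both sides are cubic in $w$, so we may assume that $w$ has unit length. Fix $t_0$, and take a small hypersurface of $TM\setminus\{0\}$ through $\dot\sigma(t_0)$, transverse to $\G$. Extend $w(t_0)$ smoothly over it as a unit vector orthogonal to $y$, and then extend along the flow of $\G$ by parallel transport. By (\ref{metric}), we obtain a field near $\dot\sigma(t_0)$ with
\[
Dw=0,\qquad \g_y(w,w)=1,\qquad w\perp y .
\]
Equations (\ref{bv}) and (\ref{bh}) now read $[\G,w^V]=-w^H$ and $[\G,w^H]=\kappa\,w^V$. The Jacobi identity gives
\[
\big[\G,[w^V,w^H]\big]=[-w^H,w^H]+[w^V,\kappa\,w^V]=\kappa_w\,w^V .
\]
Write $[w^V,w^H]=a^H+b^V$. By (\ref{bv}) and (\ref{bh}) again, the left side equals $(Da-b)^H+(Db+\Rm_ya)^V$. Hence $b=Da$ and
\begin{equation}\label{a}
D^2a+\Rm_ya=\kappa_w\,w .
\end{equation}
The $\pa/\pa x^i$ component of $[w^V,w^H]$ is $a^i=w^V(w^i)$. So applying $w^V$ to $g_{ij}w^iw^j=1$ yields
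\[
\C_y(w,w,w)=-\g_y(a,w).
\]
Now pair (\ref{a}) with $w$. By (\ref{metric}) and $\g_y(\Rm_ya,w)=\kappa\,\g_y(a,w)$, we get $(\G^2+\kappa)\,\g_y(a,w)=\kappa_w$. Along $\dot\sigma$, this is (\ref{ode}).

Take $w=u+sv$ in (\ref{ode}), with $s$ constant. The right side is $-(1+s^2)(\kappa_u+s\kappa_v)$, in which $s^0$ and $s^2$ have the same coefficient. The corresponding coefficients of $\C_{\dot\sigma}(w,w,w)$ are $\C_{\dot\sigma}(u,u,u)$ and $3\,\C_{\dot\sigma}(u,v,v)$. Subtracting proves the lemma.
\qed

\section{Proof of Theorem \ref{main}}

The orthonormal triples $(y,u,v)$ form a compact bundle over $M$, on which $m$ is continuous and odd in $u$. If $m$ is not identically zero, it therefore attains a positive maximum at some triple. Transport this triple along the geodesic with initial velocity $y$. Then $m(t)$ has a maximum at $t=0$, whereas Lemma \ref{jacobi} gives
\[
m''(0)=-\K\,m(0)>0 .
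\]
This is impossible. Hence $m\equiv0$, and $F$ is a Randers metric by Lemma \ref{randers}.
\qed

\bigskip

The same two lemmas give the noncompact version proved in \cite{MS}. To state it, put $h_y(u,v):=FF_{uv}$. The {\it Matsumoto torsion} is the symmetric trilinear form determined by
\[
{\bf M}_y(u,u,u)=\C_y(u,u,u)-\tfrac{3}{n+1}\,{\bf I}_y(u)\,h_y(u,u).
\]
Let $\|{\bf M}\|_x$ be the supremum of $|{\bf M}_y(u,v,w)|$ over all $y\in T_xM$ with $F(y)=1$ and all $\g_y$-unit vectors $u,v,w$. Completeness means that every geodesic is defined on all of $\mathbb{R}$.

\begin{thm}\label{complete}{\rm (\cite{MS})}
Let $(M,F)$ be connected, complete, of dimension $n\geq3$, and of scalar curvature $\K\leq-1$. If, for some $p\in M$,
\[
\sup\big\{\|{\bf M}\|_x:\ \min\big(d(p,x),d(x,p)\big)\leq r\big\}=o(e^r)\qquad(r\to\infty),
\]
then $F$ is a Randers metric.
\end{thm}
{\it Proof}: On an orthonormal triple we have $m={\bf M}_y(u,u,u)-3\,{\bf M}_y(u,v,v)$, because the terms in ${\bf I}_y$ cancel. So $|m|\leq4\|{\bf M}\|_x$. Transport any such triple along its geodesic $\sigma$. For $t\geq0$,
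\[
d(p,\sigma(t))\leq d(p,\sigma(0))+t,\qquad d(\sigma(-t),p)\leq t+d(\sigma(0),p).
\]
Hence $m(t)=o(e^{|t|})$ as $t\to\pm\infty$.

Suppose that $m(0)\neq0$. Replacing the function $m(t)$ by one of $\pm m(\pm t)$, we may assume that $m(0)>0$ and $m'(0)\geq0$. As long as $m$ stays positive, Lemma \ref{jacobi} gives $m''\geq m$. Then $m'\cosh t-m\sinh t$ is nondecreasing, hence nonnegative for $t\geq0$, and so $m/\cosh t$ is nondecreasing. It follows that $m$ never reaches zero and that $m(t)\geq m(0)\cosh t$ for all $t\geq0$. This contradicts the growth bound. Thus $m\equiv0$, and Lemma \ref{randers} applies.
\qed

\end{document}
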